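\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Assumption}{General Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Ergodicity and Spectral Gap of Geodesic Random Walks\\ with Arbitrary Step Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed Riemannian manifold of dimension at least two and let $r>0$. Consider the random walk which repeatedly follows a geodesic of length $r$ in a uniformly chosen direction. We determine, for every smooth metric and every $r$, when this walk is ergodic, when it has a spectral gap, and when it is uniformly ergodic. No assumption on curvature or conjugate points is made. The walk is uniformly ergodic if and only if there is no point whose geodesics all meet at time $r$. It has a spectral gap if and only if there is no such point at which the final direction depends linearly on the initial one. For a real analytic metric the walk is either mixing, or deterministic and given by an isometric involution. In particular it is ergodic unless all geodesics are closed. We show that this last statement fails for smooth metrics.
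\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

The spherical mean operator of radius $r>0$ on a closed Riemannian manifold $M$ is
\[
L_rf(x)=\int_{S_xM}f(\exp_x rv)\,dv ,
\]
where $dv$ is the uniform probability measure on the unit sphere $S_xM$. It is the transition operator of the geodesic random walk with step length $r$. We write $P(x,A)=L_r1_A(x)$ for its kernel. The normalized volume $m$ is a reversible measure.

As $r\to0$ the rescaled walk converges to Brownian motion \cite{Jorgensen}, and for the related walk on small balls there are precise spectral asymptotics \cite{LebeauMichel}. The long time behaviour for a fixed, possibly large, $r$ was studied by Sunada \cite{Sunada81,Sunada84}. He obtained equidistribution under the hypothesis that any two points can be joined by a chain of geodesic segments of length $r$. Moreover, if there are no conjugate points at time $r$, then $L_r$ is a Fourier integral operator of negative order and hence compact, cf.\ \cite{Tsujishita,Sunada81}. On the other hand, on the unit sphere with $r=\pi$ the walk just jumps between antipodal points.

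This leaves the problem of deciding for which metrics and step lengths the walk is ergodic, and for which it mixes exponentially fast. The difficulty is that, for a general metric, the map $v\mapsto\exp_x rv$ may have very degenerate singularities. To our knowledge the problem has not been solved in this generality. We show that only the most extreme degeneracy matters.

\begin{Definition}\label{refdef}
Fix $r>0$. A point $x\in M$ is {\bf refocusing} if the map
\[
E_x:S_xM\to M,\qquad E_x(v)=\exp_x rv,
\]
is constant. Its value is then denoted by $\sigma(x)$, and the geodesic flow at time $r$ restricts to a map $\Theta_x:S_xM\to S_{\sigma(x)}M$. A refocusing point is {\bf linear} if $\Theta_x$ is the restriction of a linear isometry. The set of refocusing points is denoted by $R$.
\end{Definition}

Such points are classical objects in the theory of closed geodesics \cite[Chapter 7]{Besse}. Together with their return maps, they also govern the maximal growth of Laplace eigenfunctions \cite{STZ}.

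Section \ref{geometry} contains the observation on which the paper rests. Suppose that a single nonzero covector at $x$ is carried by the geodesic flow, along every geodesic from $x$, to a covector which again comes from $M$. Then $x$ is refocusing. In Section \ref{chains} we deduce that from any other point the walk spreads over an open set in $\dim M$ steps. This gives the criteria for ergodicity and uniform ergodicity.

The spectral gap requires more, since it may survive in the presence of refocusing points. We study almost invariant functions by means of the microlocal defect measures of G\'erard and Tartar, which are recalled in Section \ref{defect}. In Section \ref{gap} we show, using a lemma of Furstenberg, that such a measure forces some $\Theta_x$ to be linear. Section \ref{analytic} treats analytic metrics and gives examples.

We call the walk \emph{ergodic} if the only $L_r$-invariant functions in $L^2(m)$ are the constants. We call it \emph{mixing} if $L_r^kf\to\int f\,dm$ for all $f\in L^2(m)$. The norm of $L_r$ on the functions of mean zero is denoted by $\|L_r\|_0$. Our main result is the following.

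\begin{Theorem}\label{main}
Let $M$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$, and let $r>0$.
\begin{itemize}
\item[(a)] The walk is ergodic if and only if $m(R)=0$ and $M\setminus R$ either is connected or has exactly two components, which are exchanged at each step. It is mixing whenever the unit vectors fixed by the geodesic flow at time $2r$ form a null set.
\item[(b)] One has $\|L_r\|_0<1$ if and only if there is no linear refocusing point.
\item[(c)] The following are equivalent: $R=\emptyset$; any two points are joined by a chain of geodesic segments of length $r$; there are $C,c>0$ with
\begin{equation}\label{uniform}
\sup_{x\in M}\|P^k(x,\cdot)-m\|_{TV}\le Ce^{-ck}\qquad(k\ge1).
\end{equation}
\item[(d)] Let the metric be real analytic. Then one of two cases occurs. Either $R=M$, the map $\sigma$ is an isometry with $\sigma^2=\mathrm{id}$, $L_rf=f\circ\sigma$, and every geodesic has period $2r$. Or $R$ has codimension at least two, the walk is mixing, and $P^k(x,\cdot)\to m$ in total variation for every $x\notin R$. Moreover, $L_r$ is compact on $L^2(m)$ if and only if $R=\emptyset$.
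\end{itemize}
\end{Theorem}

\begin{Remark}
By Lemma \ref{basic} below, all geodesics from a refocusing point return to it at time $2r$. A theorem of B\'erard-Bergery \cite[Theorem 7.37]{Besse} states that a manifold of dimension at least two with such a point has a finite fundamental group and a rational cohomology ring with at most one generator. On every other closed connected manifold of dimension at least two, the spectral gap and the estimate (\ref{uniform}) therefore hold for \emph{all} metrics and \emph{all} step lengths.
\end{Remark}

\section{Refocusing Points}\label{geometry}

\begin{Assumption}
Throughout, $M$ and $r$ are as in Theorem \ref{main}. Vectors and covectors on $M$ are identified by the metric.
\end{Assumption}

Let $\pi:SM\to M$ be the unit tangent bundle and $\phi_t$ the geodesic flow. The Liouville measure $dm(x)\,dv$ is invariant under $\phi_t$ and under $v\mapsto-v$. Since
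\[
\ip{L_rf}{g}=\ip{f\circ\pi\circ\phi_r}{g\circ\pi}_{L^2(SM)},
\]
the operator $L_r$ is a self-adjoint contraction which depends strongly continuously on $r$. For real $f$ and $\tau=\pm1$ we have
\begin{equation}\label{energy}
\|f\circ\pi\circ\phi_r-\tau f\circ\pi\|^2=2\|f\|^2-2\tau\ip{L_rf}{f}.
\end{equation}

\begin{Lemma}\label{basic}
The set $R$ is closed, $\sigma$ is a continuous involution of $R$, and each $\Theta_x$ is a diffeomorphism. If $x\notin R$, then $E_x(v)\notin R$ for all $v$. If $x$ is linear, then $\phi_{2r}$ is the identity on $S_xM$.
\end{Lemma}

\begin{proof}
Closedness and continuity are clear. For $x\in R$, the map $\Theta_x$ is an injective immersion between connected spheres of the same dimension, hence a diffeomorphism. Reversing the geodesics shows that $\sigma(x)\in R$, that $\sigma^2(x)=x$, and that
\[
\Theta_{\sigma(x)}(w)=-\Theta_x^{-1}(-w).
\]
For linear $x$ this is $\Theta_x^{-1}(w)$. Finally, if $y=E_x(v)$ lies in $R$, then reversing this geodesic gives $x=\sigma(y)\in R$.
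\end{proof}

\subsection{Transport of Covectors}

Let $\gamma$ be the geodesic with $\dot\gamma(0)=v\in S_xM$. Call a Jacobi field $J$ along $\gamma$ \emph{admissible} if $J'\perp\dot\gamma$. These fields represent the tangent vectors of $SM$ at $v$. The differentials of $\pi$ and $\pi\circ\phi_r$ are the surjective maps $J\mapsto J(0)$ and $J\mapsto J(r)$. For admissible $J$ the function $\ip{J}{\dot\gamma}$ is constant. For $\xi\in T_xM$ put $\xi^\perp=\xi-\ip{\xi}{v}v$.

\begin{Lemma}\label{covector}
Let $\xi\in T_xM$. There is a vector $\xi'\in T_{\gamma(r)}M$ with
\begin{equation}\label{transport}
\ip{\xi}{J(0)}=\ip{\xi'}{J(r)}\qquad\text{for all admissible }J
\end{equation}
if and only if $dE_x(v)\xi^\perp=0$. If $x\in R$, then $\xi'=d\Phi_x(v)\xi$, where $\Phi_x:T_xM\to T_{\sigma(x)}M$ is the extension of $\Theta_x$ which is positively homogeneous of degree one.
\end{Lemma}

\begin{proof}
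Let $Y$ be the Jacobi field with $Y(0)=0$ and $Y'(0)=\xi^\perp$. Then $Y(r)=dE_x(v)\xi^\perp$. For every Jacobi field $J$ normal to $\gamma$, constancy of the Wronskian gives
\[
\ip{\xi}{J(0)}=\ip{Y'(r)}{J(r)}-\ip{Y(r)}{J'(r)}.
\]
Here $J(r)$ and $J'(r)$ are arbitrary normal vectors. Taking also $J=\dot\gamma$, we see that (\ref{transport}) is equivalent to
\[
Y(r)=0,\qquad \xi'=\ip{\xi}{v}\dot\gamma(r)+Y'(r).
\]
For $x\in R$ we have $\dot\gamma(r)=d\Phi_x(v)v$ and $Y'(r)=d\Theta_x(v)\xi^\perp$.
\end{proof}

\begin{Lemma}\label{meridian}
If $x\notin R$ and $0\ne\xi\in T_xM$, then $dE_x(v)\xi^\perp\ne0$ for some $v\in S_xM$.
\end{Lemma}

\begin{proof}
The vector field $v\mapsto\xi^\perp$ is the gradient of the height function $\ip{\xi}{v}$ on the sphere. Every trajectory other than the fixed point $-\xi/|\xi|$ converges to $\xi/|\xi|$. If $E_x$ were constant along these trajectories, it would be constant by continuity.
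\end{proof}

\subsection{The Size of the Refocusing Set}

Let $x\in R$. Define $W_x$ as the set of those $w\in T_xM$ for which there is $w'\in T_{\sigma(x)}M$ with
\begin{equation}\label{Wdef}
\ip{w'}{\Theta_xv}=\ip{w}{v}\qquad\text{for all }v\in S_xM.
\end{equation}
This is a linear subspace, and $w\mapsto w'$ is linear. Maximizing over $v$ shows that $|w'|=|w|$.

\begin{Proposition}\label{size}
Let $x\in R$, and use normal coordinates at $x$ and $\sigma(x)$.
\begin{itemize}
\item[(i)] Let $y_k\ne z_k$ be points of $R$ tending to $x$, with $(y_k-z_k)/|y_k-z_k|\to w$. Then $w\in W_x$ and $(\sigma(y_k)-\sigma(z_k))/|y_k-z_k|\to w'$.
\item[(ii)] If $\dim W_x\ge n-1$, then $x$ is linear and $w'=\Phi_xw$.
\item[(iii)] If $x$ is not linear, then some neighbourhood of $x$ in $R$ is a Lipschitz image of a subset of $\R^{n-2}$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Given $v\in S_xM$, choose a smooth unit vector field $V$ near $x$ with $V(x)=v$. The smooth map $G=\pi\circ\phi_r\circ V$ agrees with $\sigma$ on $R$. So the difference quotients of $\sigma$ converge to $dG(x)w$, which is therefore independent of $V$. It equals $J(r)$ for an admissible field with $J(0)=w$. Constancy of $\ip{J}{\dot\gamma}$ gives (\ref{Wdef}).

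(ii) Choose orthonormal vectors $w_1,\dots,w_{n-1}\in W_x$. Complete them and their images $w_i'$ to orthonormal bases by $\nu$ and $\nu'$. By (\ref{Wdef}) we have $\ip{\nu'}{\Theta_xv}=\pm\ip{\nu}{v}$. The sign is constant on each of the two open hemispheres, and the two signs agree because $\Theta_x$ is injective. Hence $\Theta_x$ is linear, and (\ref{Wdef}) gives $w'=\Phi_xw$.

(iii) Let $p$ be the orthogonal projection onto $W_x$. By (i) and compactness of the unit sphere, $|p(y-z)|\ge|y-z|/2$ for all $y,z\in R$ near $x$. By (ii), $\dim W_x\le n-2$.
\end{proof}

\begin{Corollary}\label{connected}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] there is no linear refocusing point;
\item[(ii)] the fixed points of $\phi_{2r}$ form a null set in $SM$;
\item[(iii)] $R$ lies in a countable union of submanifolds of codimension at least two.
\end{itemize}
Then $m(R)=0$ and $M\setminus R$ is connected.
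\end{Corollary}

\begin{proof}
For $A\subset M$ let $G(A)$ be the set of unit vectors whose geodesic meets $A$. Let $A$ be a Lipschitz image of a subset of $\R^{n-2}$, contained in a chart. Then $G(A)$ is a locally Lipschitz image of a subset of $\R^{n-2}\times S^{n-1}\times\R$. Since $\dim SM=2n-1$, it is a null set.

Thus $G(R)$ is null in case (iii). In general, Proposition \ref{size}(iii) shows that the non-linear points of $R$ contribute a null set to $G(R)$. By Lemma \ref{basic} the linear points contribute only fixed points of $\phi_{2r}$. So $G(R)$ is null in all three cases.

As $\pi^{-1}(R)\subset G(R)$, we get $m(R)=0$. Given two components of $M\setminus R$, the vectors whose geodesic meets both form a nonempty open set. One of these geodesics avoids $R$, so the two components coincide.
\end{proof}

\section{Geodesic Chains}\label{chains}

A \emph{chain} of length $k$ is a sequence $(v_1,\dots,v_k)$ in $SM$ with $\pi(v_{j+1})=\pi(\phi_rv_j)$. The chains form an iterated sphere bundle $\CC_k$ over $M$. Let $e_0$ and $e_k$ be the maps which assign the initial and the final point, and put $\CC_k(x)=e_0^{-1}(x)$. This is a compact connected manifold. The law of the first $k$ steps from $x$ is a measure on $\CC_k(x)$ with a smooth positive density, depending smoothly on $x$. Its image under $e_k$ is $P^k(x,\cdot)$.

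\subsection{The Rank of the Endpoint Map}

\begin{Proposition}\label{rank}
If $x\notin R$, then $e_n:\CC_n(x)\to M$ is a submersion at some chain.
\end{Proposition}

\begin{proof}
Consider a chain of length $k\ge0$ from $x$ to $y$, and let $D\subset T_yM$ be the image of the differential of $e_k|_{\CC_k(x)}$. If we append the step $v\in S_yM$, the new image is
\[
D_v=\{J(r): J\text{ admissible along the geodesic of }v,\ J(0)\in D\}.
\]
Let $\xi'\perp D_v$. The functional $J\mapsto\ip{\xi'}{J(r)}$ vanishes whenever $J(0)\in D$. It therefore has the form $\ip{\xi}{J(0)}$ with $\xi\perp D$. The linear map $\xi'\mapsto\xi$ is injective, because $J\mapsto J(r)$ is surjective. By Lemma \ref{covector},
\[
\dim D_v^\perp\le\dim\{\xi\in D^\perp: dE_y(v)\xi^\perp=0\}.
\]
In particular full rank is preserved. Suppose $D^\perp\ne0$. We have $y\notin R$ by Lemma \ref{basic}. So Lemma \ref{meridian} provides a $v$ for which the right side is smaller than $\dim D^\perp$. Starting from $D=0$, we reach full rank in at most $n$ steps.
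\end{proof}

\begin{Corollary}\label{minor}
Every $x\notin R$ has an open neighbourhood $U$ with the following properties. Any two points of $U$ are joined by a chain. There is $\eps>0$ with
\begin{equation}\label{small}
P^{2n}(y,A)\ge\eps\,m(A\cap U)\qquad\text{for all }y\in U\text{ and Borel sets }A.
\end{equation}
Every $f\in L^2(m)$ with $L_rf=\pm f$ is almost everywhere constant on $U$.
\end{Corollary}

\begin{proof}
At the chain found above, $(e_0,e_n):\CC_n\to M\times M$ is a submersion. By the local normal form of submersions, its image contains a product $U\times V$ of nonempty open sets with $x\in U$, and there is $\delta>0$ such that
\[
P^n(y,A)\ge\delta\,m(A\cap V)\qquad(y\in U).
\]
Chains can be reversed, which proves the first claim. By self-adjointness, for $y\in U$,
\[
P^{2n}(y,A)\ge\delta\int_VP^n(z,A)\,dm(z)=\delta\int_AP^n(z,V)\,dm(z)\ge\delta^2m(V)\,m(A\cap U).
\]
If $L_rf=\pm f$, then $\iint|f(y)-f(z)|^2P^{2n}(y,dz)\,dm(y)=0$. The last claim now follows from (\ref{small}).
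\end{proof}

\subsection{Proof of Theorem \ref{main}(a) and (c)}

Let $O$ be a component of $M\setminus R$. The set of points reached from $O$ in one step is connected and disjoint from $R$. So it lies in a single component $O'$, and reversing a step gives $O''=O$. By Corollary \ref{minor}, any two points of $O$ are joined by a chain. Hence the classes of points joined by chains are exactly
\begin{equation}\label{classes}
\{x,\sigma(x)\}\quad(x\in R)\qquad\text{and}\qquad O\cup O'.
\end{equation}

\begin{proof}[Proof of (a)]
The indicator function of a Borel union of classes is invariant. Suppose that $m(R)>0$, and let $B$ be a small closed ball with $m(B\cap R)>0$. The set $(B\cap R)\cup\sigma(B\cap R)$ is such a union. Its measure lies strictly between $0$ and $1$, since $\sigma$ is uniformly continuous. So ergodicity requires $m(R)=0$. It then also requires $M\setminus R=O\cup O'$.

Conversely, assume these two conditions. By Corollary \ref{minor} an invariant function is constant on $O$ and on $O'$, and invariance forces the two constants to agree.

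If $m(R)=0$ and $M\setminus R$ is connected, then every eigenfunction with eigenvalue $\pm1$ is constant. By the spectral theorem the walk is mixing. Thus it is mixing in each of the three cases of Corollary \ref{connected}.
\end{proof}

\begin{proof}[Proof of (c)]
By (\ref{classes}) there is only one class if and only if $R=\emptyset$. If $x\in R$, then each $P^k(x,\cdot)$ is a point mass and (\ref{uniform}) fails.

Let $R=\emptyset$. Cover $M$ by sets $U_1,\dots,U_N$ satisfying (\ref{small}) with a common $\eps$. Let $\beta>0$ be the least measure of a nonempty intersection $U_i\cap U_j$. Since $M$ is connected, every $y$ admits indices $i_1,\dots,i_N$, repetitions allowed, with $y\in U_{i_1}$, $i_N=1$, and $U_{i_j}\cap U_{i_{j+1}}\ne\emptyset$. Applying (\ref{small}) $N$ times gives
\[
P^{2nN}(y,A)\ge\eps^N\beta^{N-1}m(A\cap U_1)\qquad(y\in M).
\]
This is Doeblin's condition, which implies (\ref{uniform}).
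\end{proof}

\section{Microlocal Defect Measures}\label{defect}

Let $N$ be a closed manifold with a smooth positive measure, and let $S^*N$ be its bundle of cotangent rays. We use the following result of G\'erard \cite{Gerard} and Tartar \cite{Tartar}. If $F_k\to0$ weakly in $L^2(N)$, then there are a subsequence and a finite positive measure $\mu$ on $S^*N$ such that
\[
\ip{AF_k}{F_k}\longrightarrow\int a\,d\mu
\]
for every classical pseudodifferential operator $A$ of order zero with principal symbol $a$. This \emph{defect measure} has mass $\lim\|F_k\|^2$. It does not change if a sequence tending to zero in norm is added to $F_k$. Under a measure preserving diffeomorphism it transforms by the cotangent lift.

Let $\NN\subset S^*(SM)$ be the closed set of rays $(v,[\pi^*\xi])$, where $v\in S_xM$ and $0\ne\xi\in T_xM$. Let $\hat\phi$ be the cotangent lift of $\phi_r$. Lemma \ref{covector} says that
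\begin{equation}\label{NN}
\hat\phi(v,[\pi^*\xi])\in\NN\quad\Longleftrightarrow\quad dE_x(v)\xi^\perp=0,
\end{equation}
and that
\begin{equation}\label{lift}
\hat\phi(v,[\pi^*\xi])=\bigl(\Theta_xv,[\pi^*(d\Phi_x(v)\xi)]\bigr)\qquad\text{for }x\in R.
\end{equation}

\begin{Lemma}\label{pullback}
If $f_k$ has the defect measure $\mu$ on $S^*M$, then $f_k\circ\pi$ has the defect measure
\[
\tilde\mu=\int_{S^*M}\int_{S_xM}\delta_{(v,[\pi^*\xi])}\,dv\,d\mu(x,[\xi]).
\]
\end{Lemma}

\begin{proof}
The claim is local. Trivialize $SM$ by an orthonormal frame, so that the Liouville measure becomes a product, and choose product coordinates $(x,v)$. Absorbing the smooth densities into cutoff functions, it suffices to test $\chi(x)f_k(x)\psi(v)$ with Fourier multipliers $a(\xi,\eta)$ which are homogeneous of degree zero. This gives
\[
\iint a(\xi,\eta)\,|\widehat{\chi f_k}(\xi)|^2\,|\hat\psi(\eta)|^2\,d\xi\,d\eta .
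\]
By weak convergence, the mass of $|\widehat{\chi f_k}|^2$ on each bounded set tends to zero. The function $|\hat\psi|^2$ is fixed and integrable. So $a(\xi,\eta)$ may be replaced by $a(\xi,0)$ with an error tending to zero. The integral then factorizes and yields the stated measure.
\end{proof}

\section{The Spectral Gap}\label{gap}

\subsection{A Rigidity Property of Homogeneous Maps}

\begin{Proposition}\label{rigid}
Let $n\ge2$ and let $\Phi:\R^n\to\R^n$ be the positively homogeneous extension of degree one of a diffeomorphism of the unit sphere. Suppose that there are probability measures $\mu,\mu'$ on the projective space of $\R^n$ with
\[
d\Phi(v)_*\mu=\mu'\qquad\text{for all }v\ne0.
\]
Then $\Phi$ is a linear isometry.
\end{Proposition}

\begin{proof}
1. Let $W$ be a subspace of least dimension $d\ge1$ which has positive $\mu$-measure. Two different subspaces of dimension $d$ intersect in a null set. So only countably many of them have positive measure, and the same holds for $\mu'$. The continuous map $v\mapsto d\Phi(v)W$ on the connected set $\R^n\setminus\{0\}$ thus has a countable range. It is therefore constant, with value $W'$, say.

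The measure $\mu|_W$ gives no mass to proper subspaces. By Furstenberg's lemma \cite{Furstenberg} its stabilizer in $PGL(W)$ is compact. Indeed, a divergent sequence in the stabilizer has a subsequence which, after normalization, converges to a nonzero singular matrix. The kernel of this matrix is a null set, so $\mu|_W$ would be concentrated on its image, which is impossible.

A compact subgroup of $PGL(W)$ preserves a scalar product up to scale. Transport this scalar product to $W'$ by one of the maps $d\Phi(v)$. Then all the maps $d\Phi(v):W\to W'$ are conformal.

2. We claim that
\begin{equation}\label{additive}
\Phi(z+w)=\Phi(z)+\Phi(w)\qquad(z\in\R^n,\ w\in W).
\end{equation}
Let first $d\ge2$. For fixed $z$, the map $w\mapsto\Phi(z+w)-\Phi(z)$ sends $W$ to $W'$. It is Lipschitz, and it is conformal away from at most one point. Hence it is linear. For $d=2$ this follows from the removable singularity theorem and Liouville's theorem for holomorphic functions. For $d\ge3$ it follows from Liouville's theorem on conformal maps. By homogeneity its value at $w$ is $\lim_{t\to\infty}\Phi(z+tw)/t=\Phi(w)$.

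Now let $d=1$ and let $w\in W$ be a unit vector. The unit vector $w'=\Phi(w)=d\Phi(w)w$ spans $W'$. For $0\ne z\perp w$ we have
\[
\Phi(z+tw)=\Phi(z)+\psi(t)w',
\]
where $\psi(0)=0$ and $\psi'$ does not vanish. Since $\Phi$ preserves norms, the norm of this vector is minimal at $t=0$. Hence $\Phi(z)\perp w'$ and $\psi(t)^2=t^2$. So $\psi(t)=t$ for all $t$, or $\psi(t)=-t$ for all $t$. Letting $t\to\infty$ excludes the second possibility. The case $z=0$ follows by continuity, and (\ref{additive}) is proved.

3. Fix $0\ne w\in W$. By (\ref{additive}), $\Phi(z)=\Phi(z+w)-\Phi(w)$ is differentiable at $z=0$. Being positively homogeneous of degree one, $\Phi$ equals its derivative at the origin.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}

We prove sufficiency in a form which is stable under changes of the step length.

\begin{Proposition}\label{stable}
If there is no linear refocusing point for the step length $r$, then there is $\kappa<1$ such that $\|L_s\|_0\le\kappa$ for all $s$ in a neighbourhood of $r$.
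\end{Proposition}

\begin{proof}
Suppose not. By self-adjointness there are $r_k\to r$, a sign $\tau$, and real functions $f_k$ of mean zero and norm one with $\ip{L_{r_k}f_k}{f_k}\to\tau$. Put $F_k=f_k\circ\pi$. By (\ref{energy}),
\begin{equation}\label{almost}
\|F_k\circ\phi_{r_k}-\tau F_k\|\longrightarrow0 .
\end{equation}
In particular $L_{r_k}f_k-\tau f_k\to0$. Any weak limit point $f$ of $(f_k)$ thus has mean zero and satisfies $L_rf=\tau f$. By Corollaries \ref{connected} and \ref{minor} it vanishes. After passing to a subsequence, $f_k$ has a defect measure $\mu$ of mass one.

Let $X$ be the geodesic vector field and $U_tF=F\circ\phi_t$. For an operator $A$ of order zero, the commutator $[A,X]$ is bounded. So $t\mapsto U_{-t}AU_t$ is continuous in norm. Hence $F_k\circ\phi_{r_k}$ and $F_k\circ\phi_r$ have the same defect measure. By (\ref{almost}), the measure $\tilde\mu$ of Lemma \ref{pullback} is invariant under $\hat\phi$.

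The measure $\tilde\mu$ is carried by $\NN$, and therefore also by $\hat\phi^{-1}\NN$. By (\ref{NN}), for $\mu$-almost every $(x,[\xi])$ we have $dE_x(v)\xi^\perp=0$ for almost all $v$, and then for all $v$. Lemma \ref{meridian} shows that $\mu$ is concentrated over $R$.

Disintegrate $\mu=\int\mu_x\,d\bar\mu(x)$ over $M$. The projection of $\tilde\mu$ to $SM$ is $\lambda=d\bar\mu(x)\,dv$. Its conditional measure at $v\in S_xM$ is $\mu_x$, which does not depend on $v$. Now $\hat\phi$ preserves $\tilde\mu$ and covers the invertible map $\phi_r$. By uniqueness of the disintegration and (\ref{lift}),
\[
d\Phi_x(v)_*\mu_x=\mu_{\sigma(x)}\qquad\text{for $\lambda$-almost all }(x,v).
\]
So there is $x\in R$ for which this holds for almost all $v\in S_xM$, and by continuity for all $v$. Pass from rays to lines. Proposition \ref{rigid} shows that $x$ is linear, a contradiction.
\end{proof}

For the converse let $x$ be a linear refocusing point. By Lemma \ref{covector}, every admissible Jacobi field along a geodesic from $x$ satisfies $J(r)=\Phi_xJ(0)$. Taylor's formula and compactness of $S_xM$ give a constant $C$ with
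\[
d(E_y(u),\sigma(x))\le d(y,x)+C\,d(y,x)^2\qquad\text{for $y$ near $x$ and all }u\in S_yM.
\]
Let $f_\eps$ be the indicator function of the ball $B(\sigma(x),\eps+C\eps^2)$. Then $L_rf_\eps=1$ on $B(x,\eps)$. The ratio of the volumes of these two balls tends to one, so $\|L_rf_\eps\|/\|f_\eps\|\to1$. Since $\int f_\eps\,dm=o(\|f_\eps\|)$, we get $\|L_r\|_0=1$. This proves Theorem \ref{main}(b).

\subsection{Varying Step Lengths}

\begin{Theorem}\label{varying}
Let $\varrho>0$, and suppose that no step length in $(0,\varrho]$ has a linear refocusing point. Then there is $c>0$ such that, for all $k$ and all $r_1,\dots,r_k\in(0,\varrho]$,
\[
\|L_{r_1}\cdots L_{r_k}\|_0\le\exp\bigl(-c\,(r_1^2+\dots+r_k^2)\bigr).
\]
\end{Theorem}

\begin{proof}
By Proposition \ref{stable} and compactness, it suffices to show that $1-\|L_r\|_0^2\ge cr^2$ for small $r$. This is the familiar diffusive bound, cf.\ \cite{LebeauMichel} for balls; we include a proof. Below, $c$ and $C$ denote positive constants which depend only on $M$.

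Use normal coordinates at $x$, dilated by $1/r$, and identify the unit spheres by radial parallel transport. As $r\to0$, the map $e_2:\CC_2(x)\to M$ converges smoothly, uniformly in $x$, to $(v,w)\mapsto v+w$. Each point of the shell $1/2\le|z|\le1$ is the image of a regular point of this limit. By the implicit function theorem and compactness,
\begin{equation}\label{shell}
P^2(x,dy)\ge c\,r^{-n}\,1_{\{r/2\le d(x,y)\le r\}}\,m(dy).
\end{equation}

Let $f$ have mean zero and put $\delta(t)=\|f\circ\pi\circ\phi_t-f\circ\pi\|$. This function is even and subadditive. Polar coordinates and (\ref{shell}) give
\[
2\bigl(\|f\|^2-\|L_rf\|^2\bigr)=\iint|f(x)-f(y)|^2P^2(x,dy)\,dm(x)\ge\frac cr\int_{r/2}^r\delta(t)^2\,dt .
\]
Let $D$ be the diameter of $M$. Choose an integer $N$ such that $T=Nr$ lies in $[4D,5D]$. Since $\delta(Nt)\le N\delta(t)$,
\[
\int_{T/2}^T\delta^2\le N^3\int_{r/2}^r\delta^2\le Cr^{-2}\bigl(\|f\|^2-\|L_rf\|^2\bigr).
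\]
For $0\le t\le D$, average the inequality $\delta(t)^2\le2\delta(s+t)^2+2\delta(s)^2$ over $s\in[T/2,3T/4]$. This gives $\delta(t)^2\le C\int_{T/2}^T\delta^2$. Finally, $\exp_x$ maps the closed ball of radius $D$ onto $M$ with bounded Jacobian. Hence
\[
2\|f\|^2=\iint|f(x)-f(y)|^2\,dm\,dm\le C\int_0^D\delta^2\le Cr^{-2}\bigl(\|f\|^2-\|L_rf\|^2\bigr).\qedhere
\]
\end{proof}

\begin{Remark}
The form of the exponent is optimal. For smooth $f$ one has $L_rf=f+\frac{r^2}{2n}\Delta f+O(r^3)$. Thus $S(t)=L_{\sqrt t}$ is a strongly continuous family of contractions with derivative $\Delta/2n$ at $t=0$ on smooth functions. Chernoff's theorem for non-uniform partitions \cite[Proposition 1]{SWW} then gives $L_{r_1}\cdots L_{r_k}\to e^{t\Delta/2n}$ strongly, whenever $\max r_j\to0$ and $\sum r_j^2\to t$.
\end{Remark}

\section{Analytic Metrics and Examples}\label{analytic}

\subsection{Refocusing along a Hypersurface}

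\begin{Proposition}\label{hyper}
Let the metric be real analytic. If $R$ contains a nonempty analytic hypersurface $H$, not necessarily closed, then $R$ has an interior point.
\end{Proposition}

\begin{proof}
By Proposition \ref{size}(i) and (ii), every $x\in H$ is linear and $\Phi_x=d\sigma$ on $T_xH$. Let $\nu$ be a local unit normal field. On $H$ we have $\sigma=\pi\circ\phi_r\circ\nu$. After shrinking $H$, the map $\sigma$ is an analytic isometry onto a hypersurface $H'$ with the unit normal $\phi_r\nu$.

Introduce Fermi coordinates along $H$ and $H'$ with respect to these normals, matching the tangential coordinates by $\sigma$. We obtain two analytic metrics near $0\in\R^n$,
\[
g=(dx^n)^2+g_{\alpha\beta}\,dx^\alpha dx^\beta,\qquad g'=(dx^n)^2+g'_{\alpha\beta}\,dx^\alpha dx^\beta\qquad(\alpha,\beta<n).
\]
They agree on $\{x^n=0\}$. In these coordinates $\Phi_x$ is the identity matrix for $x\in H$.

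Consider the unit vectors $u$ over a small coordinate ball about $0$ in the first chart. Let $x(u)$ be the coordinates of $\pi(u)$, and let $y(u)$ be the coordinates of $\pi(\phi_ru)$ in the second chart. A dot denotes differentiation along the geodesic flow. Put $e=y-x$ and $\rho=x^n$. Then $e$ is analytic, and $e=\dot e=0$ on $\{\rho=0\}$. It suffices to prove that $e\equiv0$.

Otherwise we can write $e=\rho^jb$, where $j\ge1$ and $b$ is analytic and not identically zero on $\{\rho=0\}$. We have $\dot e=j\rho^{j-1}\dot\rho\,b+O(\rho^j)$, and $\dot\rho\ne0$ on a dense subset of $\{\rho=0\}$. Therefore $j\ge2$, and
\begin{equation}\label{second}
\ddot e=j(j-1)\rho^{j-2}\dot\rho^2\,b+O(\rho^{j-1}).
\end{equation}
Let $\Gamma$ and $\Gamma'$ be the Christoffel symbols of $g$ and $g'$. The two geodesic equations give
\begin{equation}\label{geod}
\ddot e=\Gamma(x)(\dot x,\dot x)-\Gamma'(y)(\dot y,\dot y)=(\Gamma-\Gamma')(x)(\dot x,\dot x)+O(\rho^{j-1}).
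\end{equation}
So $\Gamma-\Gamma'$ vanishes along $\{\rho=0\}$ to order exactly $j-2$.

In particular $g'\ne g$. Write $g'_{\alpha\beta}-g_{\alpha\beta}=\rho^kh_{\alpha\beta}$, where $k\ge1$ and $h$ is not identically zero on $\{\rho=0\}$. Then $\Gamma-\Gamma'=O(\rho^{k-1})$, and its normal component is
\[
(\Gamma-\Gamma')^n(\dot x,\dot x)=\tfrac k2\,\rho^{k-1}h_{\alpha\beta}\dot x^\alpha\dot x^\beta+O(\rho^k).
\]
Hence $k-1=j-2$. Comparing (\ref{second}) with (\ref{geod}), we find
\[
\tfrac k2\,h_{\alpha\beta}\dot x^\alpha\dot x^\beta=j(j-1)\,\dot\rho^2\,b^n\qquad\text{on }\{\rho=0\}.
\]
The right side vanishes at all unit vectors tangent to $H$. Thus $h=0$ on $\{\rho=0\}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}(d)}

1. The set $R$ is the zero set of the analytic function $x\mapsto\int_{S_xM}|dE_x(v)|^2dv$. Suppose first that $R=M$. Then $\sigma$ is smooth. By Proposition \ref{size} all points are linear and $d\sigma(x)=\Phi_x$. So $\sigma$ is an isometry, and Lemma \ref{basic} gives the other assertions of the first case.

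2. Suppose that $R\ne M$. Being a proper analytic subset, $R$ has no interior point and is a countable union of analytic submanifolds. By Proposition \ref{hyper} all of them have codimension at least two. By Corollary \ref{connected}(iii) and the proof of part (a), the walk is mixing. Since $L_r$ is a contraction of $L^1(m)$, also $L_r^kq\to\int q\,dm$ in $L^1(m)$ for all $q\in L^1(m)$.

Let $x\notin R$. The map $e_n$ is analytic on the connected manifold $\CC_n(x)$. By Proposition \ref{rank} it is a submersion somewhere, hence almost everywhere. So $P^n(x,\cdot)$ has a density $q$. By reversibility $P^{n+k}(x,\cdot)$ has the density $L_r^kq$, which tends to $1$ in $L^1(m)$.

3. We turn to compactness. If $x\in R$, there is $C\ge1$ such that every step from $B(x,\eps)$ ends in $B(\sigma(x),C\eps)$. The $L^2$-normalized indicator functions of the latter balls tend weakly to zero, while the norms of their images under $L_r$ are bounded below. So $L_r$ is not compact.

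Now let $R=\emptyset$, let $f_k\to0$ weakly, and put $g_k=L_rf_k$. It suffices to show that $\|g_k\|\to0$ along every subsequence for which both sequences have defect measures. Put $F_k=f_k\circ\pi\circ\phi_r$ and $G_k=g_k\circ\pi$. The defect measure of $F_k$ is carried by the closed set $Z=\hat\phi^{-1}\NN$.

By Lemma \ref{meridian} and analyticity, the set $\{v:dE_x(v)\xi^\perp=0\}$ is null for each $x$ and each $\xi\ne0$. By (\ref{NN}) and Lemma \ref{pullback}, the defect measure $\tilde\nu$ of $G_k$ satisfies $\tilde\nu(Z)=0$. Given $\eps>0$, choose an operator $A$ of order zero whose symbol satisfies $a=1$ on $Z$ and $\int|a|^2d\tilde\nu<\eps^2$. Then $(1-A)F_k\to0$ and $\limsup\|A^*G_k\|\le\eps$. Therefore
\[
\limsup\|g_k\|^2=\limsup|\ip{F_k}{G_k}|\le\eps\sup\|f_k\|.
\]
This completes the proof of Theorem \ref{main}.

\subsection{Examples}

The first two examples show that mixing, the spectral gap and uniform ergodicity are three different properties, even for analytic surfaces.

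\medskip\noindent{\bf (1) Mixing without a spectral gap.}
Let $M$ be a non-round ellipsoid of revolution, and let $r$ be the distance between its poles. The poles are linear refocusing points, so $\|L_r\|_0=1$. Not all geodesics are closed, so the walk is mixing by Theorem \ref{main}(d).

\medskip\noindent{\bf (2) A spectral gap without uniform ergodicity.}
Let $M\subset\R^3$ be an ellipsoid with three different axes, and let $\gamma$ be the principal ellipse through the four umbilics. Let $2r$ be its length. We use three classical facts \cite[Section 3.5]{Klingenberg}. All geodesics from an umbilic reach the opposite umbilic at time $r$. The only closed geodesic through an umbilic is $\gamma$. Finally, $\gamma$ is hyperbolic.

By the first fact $R\ne\emptyset$, so (\ref{uniform}) fails. Suppose that $x$ were linear. Then all geodesics through $x$ would have period $2r$. One of them passes through an umbilic and so equals $\gamma$. Thus $\gamma$ would not be isolated among the orbits of period $2r$, contrary to its hyperbolicity. Hence $\|L_r\|_0<1$.

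\medskip
The last example shows that the dichotomy in Theorem \ref{main}(d) needs analyticity. We write the metric in the form used for Zoll surfaces in \cite[Chapter 4]{Besse}.

\begin{Proposition}\label{example}
There are a smooth metric on $S^2$ and a step length $r$ such that the walk is not ergodic, although not all geodesics are closed.
\end{Proposition}

\begin{proof}
Choose a nonzero $H\in C_c^\infty(0,1)$ and extend it as an even function. By Abel inversion, the smooth even function
\[
h(z)=\frac z{2\pi}\int_0^{\pi/2}H'(z\sin t)\,dt
\]
satisfies $\int_0^{2\pi}h(a\sin t)\,dt=H(a)$. Put $f(z)=(1-z^2)h(z)$, and scale $H$ so that $|f|<1$ on $[-1,1]$. With $z=\cos\theta$ define
\[
g=(1+f(z))^2d\theta^2+\sin^2\theta\,d\varphi^2 .
\]
This differs from the round metric by $h(2+f)\,dz^2$, so it is smooth on $S^2$.

Consider a geodesic with Clairaut constant $c\in(0,1)$ and put $a=\sqrt{1-c^2}$. It can be parametrized by
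\[
z=a\sin t,\qquad ds=(1+f(z))\,dt,\qquad d\varphi=\frac{c\,ds}{1-z^2}.
\]
While $t$ increases by $2\pi$, the angle $\varphi$ increases by $2\pi+cH(a)$. The length increases by $2\pi+T(a)$, where $T(a)=\int_0^{2\pi}f(a\sin t)\,dt$. Differentiation gives
\[
T'(a)-(1-a^2)H'(a)+aH(a)=a\int_0^{2\pi}\frac d{dt}\bigl[\sin t\,\cos t\;h(a\sin t)\bigr]dt=0 .
\]
For $a$ near $1$ we have $H(a)=0$, so $T$ is constant there. By reflection and continuity, all geodesics with small $|c|$ are closed with the common period $r=2\pi+T(1)$.

Along any geodesic $|c|\le\sin\theta$. So $R$ contains a neighbourhood of each pole, and the walk is not ergodic by Theorem \ref{main}(a). On the other hand $cH(a)$ is not constant. It therefore takes a value which is an irrational multiple of $\pi$, and the corresponding geodesic is not closed.
\end{proof}

\section{Conclusion}

For a closed connected manifold of dimension at least two, the three basic mixing properties of the geodesic random walk are determined by its refocusing points. Uniform ergodicity means that there are none. A spectral gap means that none of them is linear. Ergodicity means that they form a null set whose complement is a single chain class. For analytic metrics ergodicity fails only if the walk is deterministic. For smooth metrics we have not decided whether the condition on the complement already follows from $m(R)=0$.

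The proofs combine the transport of covectors by the geodesic flow with a rank argument for chains, a rigidity theorem for invariant defect measures, and a comparison of Taylor series in Fermi coordinates.

\end{document}
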